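# Short proofs of the Khosravi–Youn theorems on unitarizability for quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, at full strength, of the three main theorems of Khosravi and Youn on representations of compact and discrete quantum groups. Contractive representations are unitary because a self-adjoint $x$ with $\Delta(x)\le 1\otimes x$ must be scalar. The non-unitarizable examples come from the Löwner–Heinz inequality in the compact case and from counting vertices of a tree in the discrete case. As a by-product, we show that the first theorem fails for general locally compact quantum groups.

## 1. Introduction

Let $\mathbb G=(M,\Delta)$ be a locally compact quantum group [KV]. A *representation* on a Hilbert space $H$ is an element $V\in M\bar\otimes B(H)$ with $(\Delta\otimes\mathrm{id})V=V_{13}V_{23}$. It is *non-degenerate* if the vectors $(\omega\otimes\mathrm{id})(V)\xi$, for $\omega\in M_*$ and $\xi\in H$, span a dense subspace. Equivalently,

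$$c\in B(H),\quad (1\otimes c)V=0\quad\Longrightarrow\quad c=0. \tag{1}$$

In particular, bounded direct sums of invertible representations are non-degenerate. We call $V$ *unitarizable* if $(1\otimes S)V(1\otimes S^{-1})$ is unitary for some invertible $S\in B(H)$. We write $\kappa(S)=\|S\|\,\|S^{-1}\|$.

For compact $\mathbb G$, let $u^\alpha$, $\alpha\in\operatorname{Irr}(\mathbb G)$, be the irreducible unitary representations. Here $u^\alpha$ acts on a space $H_\alpha$ of dimension $n_\alpha$ and has Woronowicz matrix $Q_\alpha$.

The following are Main Results 1–3 of Khosravi and Youn [KY].

**Theorem A.** *Every non-degenerate representation $V$ of a compact or discrete quantum group with $\|V\|\le1$ is unitary.*

**Theorem B.** *Let $\mathbb G$ be compact, and suppose that some $E\subseteq\operatorname{Irr}(\mathbb G)$ satisfies*

$$\sup_{\alpha\in E}\frac{\log\kappa(Q_\alpha)}{\log(1+n_\alpha)}=\infty. \tag{2}$$

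*Then for every $\epsilon>0$ there is an explicit non-degenerate, non-unitarizable representation of $\mathbb G$ of norm less than $1+\epsilon$. This applies if $\mathbb G$ is not of Kac type and either* (a) *its dual has subexponential growth, or* (b) *$\mathbb G=U_F^+$ with $F\in\mathrm{GL}_2(\mathbb C)$.*

**Theorem C.** *Let $\epsilon>0$ and $F\in\mathrm{GL}_N(\mathbb C)$. Each of the following discrete quantum groups has an explicit non-degenerate, non-unitarizable representation of norm less than $1+\epsilon$:*

1. *$\mathbb FU_F$, if $N\ge2$;*
2. *$\mathbb FO_F$, if $N\ge3$ and $F\bar F\in\mathbb R1$.*

### Previous work

Before [KY], Theorem A was known for compact quantum groups of Kac type, by Brannan, Daws and Samei [BDS], and for amenable discrete ones of Kac type, by Brannan and Youn [BY]. In the situation of Theorem B(a), [BY] showed non-constructively that the quantum Day–Dixmier property fails.

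Pytlik and Szwarc [PS] and Wysoczański [W] constructed non-unitarizable representations of free groups and free products. The recent preprint [O] announces that every non-amenable discrete group has one. We use none of these results. The only proofs of Theorems A–C that I know of are those in [KY].

### What is new

The proofs below remove the following ingredients.

| Theorem | Used in [KY], not needed here | Used here instead |
|---|---|---|
| A | The theorem that isometric representations are unitary [BDS, Cor. 4.16]; a separate blockwise argument with the conjugate equations in the discrete case | One lemma about elements of $M$, applied to both $V^*V$ and $VV^*$ |
| B | Vector-valued complex interpolation; the cb-norm of transposition; the determination of all unitarizing operators | An entrywise bound, the Löwner–Heinz inequality and Schur's lemma |
| C | The computation of maximal Kac subgroups [DFS]; free products of quantum groups; Wysoczański's theorem; induction of uniformly bounded representations | One diagonal matrix and one explicit norm on a group algebra |

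Apart from textbook facts (see [NT] for quantum groups), the only result quoted in these proofs is Banica's fusion rule. It is needed only for example B(b), as in [KY].

Three ideas are kept from [KY]: applying $\Delta$ to $V^*V$, conjugating by small powers of $Q_\alpha$ (with their choice of exponents), and pulling representations back from free products of cyclic groups. Other sources are credited where they are used.

Section 5 contains a result that appears to be new: Theorem A is false for general locally compact quantum groups.

## 2. Proof of Theorem A

A real function on a group with $f(st)\le f(t)$ for all $s,t$ is constant. Theorem A rests on the quantum version of this remark. For projections, such a statement goes back to [KV].

We use two standard facts. A compact quantum group has a faithful normal Haar state $h$. A discrete quantum group has a normal counit $\varepsilon$ and a projection $p$ with $xp=\varepsilon(x)p$ for all $x\in M$, and its right Haar weight satisfies $0<\psi(p)<\infty$.

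**Lemma 1.** *Let $\mathbb G$ be compact or discrete, and let $x=x^*\in M$. If $\Delta(x)\le1\otimes x$, or if $\Delta(x)\le x\otimes1$, then $x$ is scalar.*

*Proof.* Flipping the coproduct preserves compactness and discreteness, so we may assume $\Delta(x)\le 1\otimes x$.

If $\mathbb G$ is compact, applying $h\otimes\mathrm{id}$ gives $x-h(x)1\ge0$. The faithful state $h$ vanishes on this element, so it is zero.

If $\mathbb G$ is discrete, applying $\mathrm{id}\otimes\varepsilon$ gives $z:=\varepsilon(x)1-x\ge0$. Since $1\otimes z\le\Delta(z)$ and $zp=0$,

$$0\le\Delta(p)(1\otimes z)\Delta(p)\le\Delta(pzp)=0.$$

Hence $(1\otimes z)\Delta(p)=0$. For a normal state $\mu$, put $\omega=\mu(z\,\cdot\,z)$. Right invariance gives

$$\mu(z^2)\,\psi(p)=\psi\big((\mathrm{id}\otimes\omega)\Delta(p)\big)=0.$$

So $z=0$. ∎

*Proof of Theorem A.* Put $A=V^*V\le1$ and $B=VV^*\le1$. Then

$$(\Delta\otimes\mathrm{id})A=V_{23}^*A_{13}V_{23}\le A_{23},\qquad
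(\Delta\otimes\mathrm{id})B=V_{13}B_{23}V_{13}^*\le B_{13}. \tag{3}$$

By Lemma 1, $(\mathrm{id}\otimes\omega)A$ and $(\mathrm{id}\otimes\omega)B$ are scalar for every normal state $\omega$ on $B(H)$. Thus $A=1\otimes a$ and $B=1\otimes b$ for some positive contractions $a,b$.

The first equality in (3) now reads $V^*V=V^*(1\otimes a)V$. This says that $(1\otimes(1-a)^{1/2})V=0$, so $a=1$ by (1). Then $(1\otimes(1-b))V=V-VV^*V=0$, so $b=1$ by (1). ∎

## 3. Proof of Theorem B

We recall the basic properties of the positive invertible matrix $Q_v$ attached to a finite-dimensional unitary representation $v$ [NT, §§1.4, 1.7].

- It respects unitary equivalence, direct sums and tensor products.
- $\operatorname{Tr}Q_v=\operatorname{Tr}Q_v^{-1}$. Hence $\kappa(Q_v)\ge\|Q_v\|\ge1$, and $\|Q_v\|=1$ only if $Q_v=1$.
- $\mathbb G$ is of Kac type exactly when all $Q_v=1$.
- In an orthonormal basis where $Q_v=\operatorname{diag}(\lambda_i)$, the matrix $[\lambda_i^{1/2}v_{ij}^*\lambda_j^{-1/2}]_{i,j}$ is unitary.

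We also use the Löwner–Heinz inequality: if $0\le X\le Y$ and $0<s\le1$, then $X^s\le Y^s$. In this section we abbreviate $1\otimes T$ to $T$.

Fix $1<C<\min(2,1+\epsilon)$ and define

$$s_\alpha=\frac{\log C}{\log(1+n_\alpha)}\in(0,1),\qquad
T_\alpha=Q_\alpha^{s_\alpha/2},\qquad
V=\bigoplus_{\alpha\in E}T_\alpha u^\alpha T_\alpha^{-1}.$$

**The norm.** Fix $\alpha$ and drop it from the notation. In an eigenbasis of $Q$, the entries of the $n\times n$ matrix $Q^{1/2}uQ^{-1/2}$ are adjoints of entries of a unitary. They are therefore contractions, and the matrix has norm at most $n$. In other words, $u^*Qu\le n^2Q$. Since $u$ is unitary, Löwner–Heinz gives

$$u^*Q^su=(u^*Qu)^s\le n^{2s}Q^s\le C^2Q^s,$$

that is, $\|TuT^{-1}\|\le C$. So $V$ is a non-degenerate representation of norm at most $C$.

**Non-unitarizability.** We use Schur's lemma, as in [BY, §3]. Suppose that $SVS^{-1}$ is unitary. The map $R=S|_{H_\alpha}T_\alpha$ intertwines the unitary representations $u^\alpha$ and $SVS^{-1}$, so $R^*R$ is scalar. For unit vectors $\xi,\eta\in H_\alpha$ we get

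$$\|T_\alpha\xi\|\le\|S^{-1}\|\,\|R\xi\|=\|S^{-1}\|\,\|R\eta\|\le\kappa(S)\,\|T_\alpha\eta\|.$$

Thus $\kappa(Q_\alpha)^{s_\alpha/2}=\kappa(T_\alpha)\le\kappa(S)$ for all $\alpha\in E$, which contradicts (2).

**Cases (a) and (b).** It suffices to find $v$ with $\|Q_v\|>1$ such that the largest dimension of an irreducible component of $v^{\otimes k}$ is $e^{o(k)}$. Indeed, $Q_v^{\otimes k}$ is the direct sum of the $Q$-matrices of these components. So some component $\alpha_k$ has $\|Q_{\alpha_k}\|=\|Q_v\|^k$, and $E=\{\alpha_k:k\ge1\}$ satisfies (2).

In case (a), subexponential growth gives $\sum_{\alpha\subset v^{\otimes k}}n_\alpha^2=e^{o(k)}$ for every $v$. Take any $v$ with $Q_v\ne1$.

In case (b), let $u$ be the fundamental representation, let $u'$ be its unitary conjugate, and take $v=u\otimes u'$. Since $u$ and $u'$ generate all irreducibles and $\mathbb G$ is not of Kac type, $\|Q_v\|=\|Q_u\|\,\|Q_{u'}\|>1$. By [B, Théorème 1], there are irreducibles $w_0=1,\ w_1=u,\ w_2,\dots$ such that, for $m\geq1$,

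$$w_{m-1}\oplus w_{m+1}\cong
\begin{cases}w_m\otimes u&\text{if $m$ is even},\\ w_m\otimes u'&\text{if $m$ is odd}.\end{cases}$$

By induction, $\dim w_m=m+1$, and the components of $v^{\otimes k}$ are among $w_0,\dots,w_{2k}$. ∎

## 4. Proof of Theorem C

The Hopf $*$-algebra $\operatorname{Pol}(U_F^+)$ is the universal $*$-algebra generated by the entries of an $N\times N$ matrix $u$ such that $u$ and $F\bar uF^{-1}$ are unitary. Here $\bar u=[u_{ij}^*]$, and the coproduct is $u_{ij}\mapsto\sum_k u_{ik}\otimes u_{kj}$. For $\operatorname{Pol}(O_F^+)$ one adds the relation $u=F\bar uF^{-1}$.

Let $\mathcal P$ be either algebra. The von Neumann algebra $M$ of the discrete dual, $\mathbb FU_F$ or $\mathbb FO_F$, is the bounded part of the linear dual $\mathcal P^*=\prod_\alpha B(H_\alpha)$. Its coproduct is dual to the product of $\mathcal P$.

We map $\mathcal P$ onto a group algebra, construct a representation of the group, and pull it back.

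### Step 1. A diagonal quotient

*There is a surjective Hopf $*$-homomorphism $q:\mathcal P\to\mathbb C\Gamma$, where $\Gamma$ is a group containing a free group of rank two.*

We use the diagonal torus (see [BP]) in a basis adapted to $F$ (compare the normal form in [BDV]).

Write the antilinear map $\xi\mapsto F\bar\xi$ in polar form $JD$, with $J$ antiunitary and $D$ positive. Let $r_1,\dots,r_N$ be the rank-one projections onto an orthonormal eigenbasis of $D$. For generators $g_1,\dots,g_N$ of a group $\Gamma$, the matrix $z=\sum_i g_i\otimes r_i$ is unitary. Since $D$ commutes with each $r_i$,

$$F\bar zF^{-1}=\sum_i g_i^{-1}\otimes Jr_iJ^{-1}, \tag{4}$$

which is also unitary. So $u\mapsto z$ defines a surjective Hopf $*$-homomorphism $\operatorname{Pol}(U_F^+)\to\mathbb C\Gamma$. For $U_F^+$, take $\Gamma$ free on the $g_i$.

For $O_F^+$, rescale $F$ so that $(JD)^2=F\bar F=c=\pm1$. Then $JD=(cJ^{-1})(JD^{-1}J^{-1})$, and uniqueness of the polar decomposition gives $J^2=c$ and $DJ=JD^{-1}$. Thus $J$ exchanges the eigenspaces of $D$ for $\lambda$ and $\lambda^{-1}$.

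Choose the eigenbasis as follows. For each eigenvalue $\lambda>1$, take an orthonormal basis of its eigenspace together with the image of that basis under $J$. On $\ker(D-1)$, the map $J$ is a real or quaternionic structure, so take an orthonormal basis of $J$-fixed vectors or of pairs $\xi,J\xi$.

Now $Jr_iJ^{-1}=r_{\sigma(i)}$ for an involution $\sigma$. By (4), the relation $F\bar zF^{-1}=z$ holds for

$$\Gamma=\langle g_1,\dots,g_N\mid g_{\sigma(i)}=g_i^{-1}\rangle,$$

a free product of copies of $\mathbb Z$ and $\mathbb Z/2$. Since $N\ge3$, we can form $g_1^{-1}g_3$ and $g_2^{-1}g_3$, and these are free. Indeed, after deleting the pairs $g_3g_3^{-1}$, a nonempty reduced word in them becomes a nonempty word $g_{i_1}^{-1}g_{i_2}g_{i_3}^{-1}\cdots$ with consecutive indices distinct. Such a word is reduced in $\Gamma$.

### Step 2. A norm on the group algebra

*For every $\delta>0$, the group $\Gamma$ has a non-unitarizable representation $\pi$ with $\sup_g\|\pi(g)\|\le1+2\delta$.*

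The parent map used here comes from [PS]. The boundedness of its commutators with translations is classical; see [P, Ch. 2].

Choose an infinite free family $t_1,t_2,\dots$ in $\Gamma$, for instance $t_i=a^iba^{-i}$ with $a,b$ free. Joining each $x\in\Gamma$ to all $xt_i^{\pm1}$ gives a forest, on which $\Gamma$ acts by left translation. Choose a root in each tree, with the identity $e$ as one of the roots. Let $P:\mathbb C\Gamma\to\mathbb C\Gamma$ be the linear map sending each root to $0$ and every other vertex to its parent. Let $H$ be the completion of $\mathbb C\Gamma$ in the Hilbert norm

$$\|f\|^2=\|f\|_2^2+\delta^2\|Pf\|_2^2.$$

For $g\in\Gamma$, the map $g^{-1}Pg$ is the parent map for another choice of roots. In each tree it agrees with $P$ off the path joining the two roots. On that path the two maps are shifts in opposite directions. So $g^{-1}Pg-P$ is a difference of two $\ell^2$-contractions, and

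$$\|Pgf\|_2\le\|Pf\|_2+2\|f\|_2.$$

The triangle inequality in $\mathbb R^2$ gives $\|gf\|\le(1+2\delta)\|f\|$. Hence left translation extends to a representation $\pi$ on $H$ with the required bound.

Suppose that all $S\pi(g)S^{-1}$ are unitary. Then $\langle Sx,Sy\rangle=\langle S(y^{-1}x),Se\rangle$ for $x,y\in\Gamma$. So $\|Sf\|^2=\langle S(f^*f),Se\rangle$ for all $f$ in the $*$-algebra $\mathbb C\Gamma$. As $\|e\|=1$, this gives

$$\|f\|^2\le\kappa(S)^2\,\|f^*f\|. \tag{5}$$

Take $f=t_1+\dots+t_n$. Then

$$Pf=ne,\qquad f^*f=ne+\sum_{i\ne j}t_i^{-1}t_j,\qquad P(f^*f)=(n-1)\sum_i t_i^{-1}.$$

Thus $\|f\|^2\ge\delta^2n^2$, whereas $\|f^*f\|\le(2n^2+\delta^2n^3)^{1/2}$. This contradicts (5) for large $n$.

### Step 3. Pulling back

Let $p_g\in\mathcal P^*$ send $x\in\mathcal P$ to the coefficient of $g$ in $q(x)$. Its blocks $p_g^\alpha$ are given by the finite sum

$$(q\otimes\mathrm{id})u^\alpha=\sum_g g\otimes p_g^\alpha.$$

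The representation identity gives $p_s^\alpha p_t^\alpha=\delta_{s,t}\,p_s^\alpha$, and unitarity gives $\sum_g(p_g^\alpha)^*p_g^\alpha=1$. So the $p_g$ are mutually orthogonal projections in $M$ with sum $1$. They are nonzero because $q$ is surjective. Also $\Delta(p_g)=\sum_{st=g}p_s\otimes p_t$, because $q$ is multiplicative.

Take $\pi$ from Step 2 with $\delta=\epsilon/3$. Then

$$V=\sum_{g\in\Gamma}p_g\otimes\pi(g)$$

is a representation of norm $\sup_g\|\pi(g)\|<1+\epsilon$. It has the inverse $\sum_g p_g\otimes\pi(g^{-1})$, so it is non-degenerate. If $(1\otimes S)V(1\otimes S^{-1})$ were unitary, every $S\pi(g)S^{-1}$ would be unitary, contrary to Step 2. ∎

## 5. Theorem A does not hold in general

Section 2 proves Theorem A for every locally compact quantum group that satisfies Lemma 1. This suggests looking for a counterexample where the lemma fails. The next result answers [BY, Question 1] negatively.

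**Proposition 2.** *There is a locally compact quantum group with an invertible, contractive, non-unitary representation.*

We use the totally positive quantum $ax+b$ group [I, DSSV], through the following statement from the preprint [DJM, Theorem A], with the coproduct flipped. There is a locally compact quantum group $(M,\Delta)$ with injective positive self-adjoint operators $X,K$ affiliated with $M$ such that $\Delta(X)$ is the form sum of $1\otimes X$ and $X\otimes K$. Sections 2–4 do not depend on this statement.

*Proof.* We have $\Delta(X)\ge1\otimes X$ as quadratic forms, and the two operators are different. Taking resolvents reverses the form order. So the bounded, positive, invertible element $y=1+(1+X)^{-1}$ satisfies

$$\Delta(y)\le1\otimes y,\qquad \Delta(y)\ne1\otimes y.$$

The left regular representation $W$ is unitary and satisfies $\Delta(y)=W^*(1\otimes y)W$. Hence $V=(1\otimes y^{1/2})W(1\otimes y^{-1/2})$ is an invertible representation, and

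$$V^*V=(1\otimes y^{-1/2})\,\Delta(y)\,(1\otimes y^{-1/2})$$

is at most $1$ but not equal to $1$. ∎

## References

- **[B]** T. Banica, *Le groupe quantique compact libre $U(n)$*, Comm. Math. Phys. 190 (1997).
- **[BP]** T. Banica and I. Patri, *Maximal torus theory for compact quantum groups*, arXiv:1603.06272.
- **[BDV]** J. Bichon, A. De Rijdt and S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006).
- **[BDS]** M. Brannan, M. Daws and E. Samei, *Completely bounded representations of convolution algebras of locally compact quantum groups*, Münster J. Math. 6 (2013).
- **[BY]** M. Brannan and S.-G. Youn, *On the similarity problem for locally compact quantum groups*, J. Funct. Anal. 276 (2019); arXiv:1709.08032.
- **[DFS]** B. Das, U. Franz and A. Skalski, *The RFD and Kac quotients of the Hopf $*$-algebras of universal orthogonal quantum groups*, Ann. Math. Blaise Pascal 28 (2021).
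- **[DJM]** K. De Commer, G. Janssens and W. Malfait, *Haar measure for totally positive split real semisimple quantum groups of classical type*, arXiv:2610.13213.
- **[DSSV]** K. De Commer, G. Schrader, A. Shapiro and C. Voigt, *Quantum $SL^+(N,\mathbb R)$ as a locally compact quantum group*, arXiv:2512.21579.
- **[I]** I. C. H. Ip, *Representation of the quantum plane, its quantum double and harmonic analysis on $GL_q^+(2,\mathbb R)$*, arXiv:1108.5365.
- **[KY]** F. Khosravi and S.-G. Youn, *Non-unitarizable representations of compact and discrete quantum groups*, arXiv:2608.27737.
- **[KV]** J. Kustermans and S. Vaes, *Locally compact quantum groups*, Ann. Sci. École Norm. Sup. 33 (2000); *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
- **[NT]** S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Cours Spécialisés 20, SMF, 2013.
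- **[O]** OpenAI, *Unitarizability implies amenability for discrete groups*, preprint, September 2026, github.com/openai/math.
- **[P]** G. Pisier, *Similarity Problems and Completely Bounded Maps*, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.
- **[PS]** T. Pytlik and R. Szwarc, *An analytic family of uniformly bounded representations of free groups*, Acta Math. 157 (1986).
- **[W]** J. Wysoczański, *An analytic family of uniformly bounded representations of a free product of discrete groups*, Pacific J. Math. 157 (1993).
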